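\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{ntn}{Notation}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}

\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ima}{\operatorname{Im}}

\begin{document}
\title[Floating Bodies and Bergman Sublevel Sets]{An Elementary Comparison of Floating Bodies and Bergman Sublevel Sets on Tube Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this note is to give a short and elementary proof of a theorem of Gupta \cite{Gu17}. The theorem compares the floating bodies of a bounded convex domain in $\Rn$ with the sublevel sets of the Bergman kernel of the tube over that domain. We obtain both halves of the comparison from one affine change of coordinates, which places the domain between a cross-polytope and an orthant. We begin by recalling the two families of sets.

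Let $D\subset\Rn$ be a bounded convex domain and let $0<\de<\vol(D)$. The \emph{convex floating body} of Sch\"utt and Werner \cite{ScWe90} is what remains of $D$ when all caps of volume $\de$ are removed:
\begin{equation}\label{def_float}
D_\de=\bigcap_{(v,t)}\{x\in\Rn:x\cdot v<t\},
\end{equation}
where $(v,t)$ runs over the pairs in $S^{n-1}\times\rl$ with $\vol\{y\in D:y\cdot v\geq t\}=\de$. Following B\'ar\'any and Larman \cite{BaLa88}, we study it through the \emph{minimal cap volume}
\[
m_D(x)=\min_{v\in S^{n-1}}\vol\{y\in D:y\cdot v\geq x\cdot v\},\qquad x\in D.
\]
The minimum is attained, since the volume is continuous in $v$.

Next, let $\Om=\Rn+iD\subset\Cn$ be the tube over $D$, and let $K_\Om$ be its Bergman kernel. On the diagonal, the kernel has the usual extremal description:
\begin{equation}\label{eq_ext}
K_D(x):=K_\Om(ix,ix)=\sup\Big\{|f(ix)|^2: f\text{ holomorphic on }\Om,\ \int_\Om|f|^2\leq 1\Big\}.
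\end{equation}
The \emph{Bergman sublevel sets} of $D$ are
\begin{equation}\label{def_berg}
D^M=\{x\in D:K_D(x)<M\},\qquad M>0.
\end{equation}
The following is \cite[Theorem 1.1]{Gu17}, where it is stated for small $\de$.

\begin{theorem}\label{thm_main}
There are constants $\ell_n,u_n>0$, depending only on $n$, such that
\[
D^{\ell_n\de^{-2}}\subseteq D_\de\subseteq D^{u_n\de^{-2}}
\]
for every bounded convex domain $D\subset\Rn$ and every $0<\de<\vol(D)$.
\end{theorem}

Gupta proves the two inclusions by different methods. For the second, she combines the Fourier--Laplace formula for $K_\Om$, an estimate of Nazarov \cite{Na12}, John's ellipsoid theorem and the Blaschke--Santal\'o inequality. She then passes from the centres of the John ellipsoids to $D_\de$ by a homotopy argument and the maximum principle. For the first, she estimates the Kobayashi indicatrix and applies B{\l}ocki's lower bound for the Bergman kernel \cite{Bl14}, which rests on $L^2$ estimates for $\bar\partial$ and on Lempert's theory. Both halves use a description of $\partial D_\de$ from \cite{ScWe94}. Our proof needs none of these results. Apart from \eqref{eq_ext}, it uses only the separation of a point from a convex set, the sub-mean value inequality and one explicit test function.

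The ingredients have a history. Affine normalization of a convex domain about a point goes back to Benz\'ecri \cite{Be60} and, in complex analysis, to Frankel \cite{Fr91}. The closest earlier work is that of Nikolov and Pflug \cite{NiPf03}, extended in \cite{NPZ11}. They estimate the Bergman kernel of a convex domain by enclosing the domain between a complex $\ell^1$-ball and a product of planar domains, using an inductively constructed minimal basis. We use an enclosure of the same kind in the real base, and we get it in one step by maximizing a determinant, as in Auerbach's lemma \cite[Proposition 1.c.3]{LiTz77}. Our observation is that this enclosure also controls $m_D$ from both sides, and that nothing more is needed for Theorem \ref{thm_main}.

Section \ref{sec_proof} contains the whole proof. The values of $\ell_n$ and $u_n$ that it gives are crude; in particular, for $n\geq2$ our $\ell_n$ is smaller than the value $4^{-n-1}$ found in Gupta's proof. Section \ref{sec_const} is a supplement on the constants. There we show that one may take $u_n=1$ in every dimension, and we improve the lower bound for the affine invariant $\theta_D$ of \cite{Gu17}.

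\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{ntn}
We write
\[
P=\{y\in\Rn:|y_1|+\dots+|y_n|<1\},\qquad Q=\{y\in\Rn:y_1<1,\dots,y_n<1\}
\]
for the open cross-polytope and for an orthant that contains it.
\end{ntn}

\begin{lemma}\label{lem_norm}
If $D\subset\Rn$ is a bounded convex domain containing $0$, then $P\subseteq A(D)\subseteq Q$ for some invertible linear map $A$.
\end{lemma}

\begin{proof}
The polar set $D^\circ=\{\xi\in\Rn:\xi\cdot y\leq1\text{ for all }y\in D\}$ is compact and contains a ball. Choose $\xi_1,\dots,\xi_n\in D^\circ$ that maximize $|\det(\xi_1,\dots,\xi_n)|$. The maximum is positive, so
\[
Ay=(\xi_1\cdot y,\dots,\xi_n\cdot y)
\]
is invertible. The set $A(D)$ is open and lies in $\overline Q$, so it lies in $Q$.

Now let $y\notin D$. Separating $y$ from $D$, we find $\xi\in D^\circ$ with $\xi\cdot y=1$. Write $\xi=\sum_j c_j\xi_j$. Replacing $\xi_j$ by $\xi$ multiplies the determinant by $c_j$, so $|c_j|\leq1$ by maximality. Hence
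\[
1=\xi\cdot y\leq\sum_j|\xi_j\cdot y|,
\]
that is, $Ay\notin P$. Thus $P\subseteq A(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We first show that, for every $x\in D$,
\begin{equation}\label{eq_point}
\ell_n\leq K_D(x)\,m_D(x)^2\leq u_n,
\qquad\text{where}\quad
\ell_n=\frac{1}{4\pi^n(n!)^2},\quad u_n=\frac{n^{4n}}{\pi^n(n!)^2}.
\end{equation}
An invertible affine map $y\mapsto A(y-x)$ multiplies $m_D$ by $|\det A|$. It also divides $K_D$ by $|\det A|^2$, as one sees by the substitution $z\mapsto A(z-ix)$ in \eqref{eq_ext}. The product in \eqref{eq_point} is therefore affine invariant, and by Lemma \ref{lem_norm} we may assume that
\[
x=0\qquad\text{and}\qquad P\subseteq D\subseteq Q.
\]

Every hyperplane through $0$ bisects $P$, which has volume $2^n/n!$. On the other hand, the half-space $\{y_1+\dots+y_n\geq0\}$ meets $Q$ in a simplex of volume $n^n/n!$. So
\begin{equation}\label{eq_cap}
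\frac{2^{n-1}}{n!}\leq m_D(0)\leq\frac{n^n}{n!}.
\end{equation}

Since $P\subseteq D$, the tube $\Om$ contains the polydisc of radius $1/n$ about $0$. The sub-mean value inequality on this polydisc gives $|f(0)|^2\leq(n^2/\pi)^n\int_\Om|f|^2$ for every holomorphic $f$ on $\Om$. Since $D\subseteq Q$, the function $h(z)=\prod_j(z_j-2i)^{-2}$ is holomorphic on $\Om$. It satisfies $|h(0)|^2=16^{-n}$ and
\[
\int_\Om|h|^2\leq\Big(\int_1^\infty\!\!\int_\rl\frac{ds\,dr}{(s^2+r^2)^2}\Big)^n=\Big(\frac\pi4\Big)^n.
\]
By \eqref{eq_ext}, these two facts give
\begin{equation}\label{eq_ker}
\frac1{(4\pi)^n}\leq K_D(0)\leq\frac{n^{2n}}{\pi^n}.
\end{equation}
Multiplying \eqref{eq_ker} by the square of \eqref{eq_cap}, we obtain \eqref{eq_point}.

It remains to rewrite \eqref{eq_point} in terms of sets, for the original domain $D$. For $v\in S^{n-1}$, the function $V_v(t)=\vol\{y\in D:y\cdot v\geq t\}$ is continuous, and it decreases strictly from $\vol(D)$ to $0$ as $t$ crosses the interval $\{y\cdot v:y\in D\}$. So exactly one $t$ satisfies $V_v(t)=\de$, and for this $t$ we have $x\cdot v<t$ if and only if $V_v(x\cdot v)>\de$. If $x\notin D$, then $V_v(x\cdot v)=0$ for a separating direction $v$. Hence \eqref{def_float} says that
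\begin{equation}\label{eq_level}
D_\de=\{x\in D:m_D(x)>\de\}.
\end{equation}
If $x\in D_\de$, then $K_D(x)\leq u_n m_D(x)^{-2}<u_n\de^{-2}$. If $x\in D^{\ell_n\de^{-2}}$, then $m_D(x)^2\geq\ell_n/K_D(x)>\de^2$, so $x\in D_\de$. These are the two inclusions.
\end{proof}

\section{The constants and an affine invariant}\label{sec_const}

Nothing in this section is needed for Theorem \ref{thm_main}. Let $\omega_n$ be the volume of the unit ball of $\Rn$. Gupta's proof gives the upper constant $n!\,n^{2n}\omega_n^2/\pi^n$. This is at least $n^{2n}$, because $n!\,\omega_n^2\geq\pi^n$ by the log-convexity of the Gamma function. We show that it can be replaced by $1$, using two published results.

The first is the Fourier--Laplace formula (see \cite{Sa88}): for a bounded convex domain $D$ and $x\in D$,
\begin{equation}\label{eq_FL}
K_D(x)=\frac1{(4\pi)^n}\int_{\Rn}\frac{e^{x\cdot t}}{\int_De^{y\cdot t}\,dy}\,dt.
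\end{equation}
The second is the functional Santal\'o inequality of Artstein-Avidan, Klartag and Milman \cite{AKM04}, in the form given by Lehec \cite[Theorem 2]{Le09}. It says that if $f,g\geq0$ are Borel functions on $\Rn$ with $f(p)g(t)\leq e^{-p\cdot t}$ for all $p,t$, and $f$ has its barycenter at $0$, then $\int f\int g\leq(2\pi)^n$.

\begin{Prop}\label{prop_one}
For every bounded convex domain $D\subset\Rn$ and every $x\in D$, we have $K_D(x)\,m_D(x)^2\leq1$. Consequently, Theorem \ref{thm_main} holds with $u_n=1$.
\end{Prop}

\begin{proof}
By \eqref{eq_FL}, $K_D$ is convex, so it has a supporting affine function at $x$. Hence there is a $v\in S^{n-1}$ such that $K_D\geq K_D(x)$ on the cap $C=\{y\in D:y\cdot v>x\cdot v\}$. Translate so that the barycenter of $C$ is $0$. Since $0\in C\subset D$, we have $K_D(x)\leq K_D(0)\leq K_C(0)$. Put
\[
f(p)=\vol\big(C\cap(2p-C)\big)=(\mathbf 1_C*\mathbf 1_C)(2p),\qquad g(t)=\Big(\int_Ce^{y\cdot t}\,dy\Big)^{-1}.
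\]
Then $\int f=2^{-n}\vol(C)^2$, and $f$ has its barycenter at $0$. The subset $C\cap(2p-C)$ of $C$ is symmetric about $p$, so Jensen's inequality gives $1/g(t)\geq f(p)e^{p\cdot t}$. By \eqref{eq_FL} and the functional Santal\'o inequality,
\[
K_C(0)=\frac1{(4\pi)^n}\int g\leq\frac{(2\pi)^n\,2^n}{(4\pi)^n\vol(C)^2}=\frac1{\vol(C)^2}\leq\frac1{m_D(x)^2}.
\]
The last assertion follows from \eqref{eq_level}.
\end{proof}

The idea of comparing $K_D(x)$ with the kernel at a central point of a cap is Gupta's, and the averaging of $f$ goes back to Stein \cite{St56}. Mastrantonis \cite[Corollary 1.5]{Ma24} proved a sharp bound for $\vol(C)^2\min K_C$, which could replace our estimate of $K_C(0)$; see also \cite{CFL24} for related inequalities for the Laplace transform.

We now recall the invariant introduced in \cite[Section 3]{Gu17}.

\begin{definition}
For a bounded convex domain $D\subset\Rn$, set $\theta_D=\ell_D/u_D$, where
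\[
\ell_D=\liminf_{\de\to0}\,\sup\{\ell:D^{\ell\de^{-2}}\subseteq D_\de\},\qquad
u_D=\limsup_{\de\to0}\,\inf\{u:D_\de\subseteq D^{u\de^{-2}}\}.
\]
\end{definition}

The lower bound for $\theta_D$ in \cite[Proposition 3.1]{Gu17} is $\pi^n/(4^{n+1}n!\,n^{2n}\omega_n^2)$, which is at most $4^{-n-1}n^{-2n}$. From \eqref{eq_point} and Proposition \ref{prop_one} we get
\[
\theta_D\geq\frac1{4\pi^n(n!)^2}>4^{-n-1}n^{-2n}.
\]
So that bound is improved in every dimension without B{\l}ocki's theorem. If we use Gupta's value of $\ell_n$ instead of ours, we get $\theta_D\geq4^{-n-1}$.

The value $u_n=1$ is optimal up to a power of $n$. Indeed, the proof of \cite[Proposition 3.2]{Gu17} shows that $u_D=2\,n!\,\omega_{n-1}^2/\big((2\pi)^n(n+1)^2\big)$ for strongly convex $D$, and this is of order $n^{-3/2}$.

The size of the lower constant is a deeper matter than its existence. For an origin-symmetric convex domain $E$ we have $m_E(0)=\vol(E)/2$, and Nazarov's estimate \cite{Na12} reads $K_E(0)\leq n!\vol(E^\circ)/(\pi^n\vol(E))$. Any proof of \eqref{eq_point} with $\ell_n=c^n$, for an absolute $c>0$, therefore also proves the Bourgain--Milman inequality. We do not know the best value of $\ell_n$. The two bounds that came from the orthant in \eqref{eq_cap} and \eqref{eq_ker} suggest asking whether it is $(4\pi)^{-n}(n^n/n!)^2$.

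\end{document}
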